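\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\meas}{meas}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\epsi}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short uniqueness proof for the HS equation]{A short proof of uniqueness for conservative solutions of the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Grunert and Holden that the Cauchy problem for the Hunter--Saxton equation on the line has exactly one global weak conservative solution $(u,\mu)$. Two choices of test function show that every quantile of the energy measure $\mu$ moves with constant acceleration, and this determines the solution.
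\end{abstract}
\maketitle

\section{Introduction}

In integrated form, the Hunter--Saxton (HS) equation \cite{HS} is the system
\begin{subequations}\label{eq:HS}
\begin{align}
u_t+uu_x&=\frac14\Big(\int_{-\infty}^x d\mu(t)-\int_x^\infty d\mu(t)\Big),\label{eq:HS1}\\
\mu_t+(u\mu)_x&=0,\label{eq:HS2}
\end{align}
\end{subequations}
where the energy $\mu(t)$ is a finite non-negative measure with absolutely continuous part $u_x^2\,dx$. The equation comes from the theory of nematic liquid crystals. The slope $u_x$ can blow up in finite time, and energy may then concentrate on a null set. Conservative solutions retain this energy in the singular part of $\mu$. On the line they were constructed by Bressan, Holden, and Raynaud \cite{BHR}.

Our purpose is to give a short proof of the following theorem of Grunert and Holden \cite{GH}, see Theorem~\ref{thm:main} and Definitions~\ref{def:D} and~\ref{def:sol}:

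\smallskip\noindent
\emph{Every pair $(u_0,\mu_0)\in\D$ is the initial value of exactly one global weak conservative solution of the HS equation.}

\smallskip
The obstacle is that $u$ need not be Lipschitz continuous, so that many characteristics, i.e., solutions of $\dot x=u(t,x)$, can leave one point. For instance \cite{CGH}, the solution with $u_0=0$ and $\mu_0=C\delta_0$ equals $2x/t$ in the region $\abs{x}<Ct^2/8$, and all the parabolas
\begin{equation}\label{eq:fan}
x=\frac{t^2}4\Big(\eta-\frac12C\Big),\qquad 0<\eta<C,
\end{equation}
are characteristics starting at the origin.

The proofs on the line known to us deal with this in the manner introduced by Bressan, Chen, and Zhang \cite{BCZ} for the Camassa--Holm equation. One replaces $x$ by the variable $x+\mu(t,(-\infty,x))$, shows that $u$ is Lipschitz continuous in this variable, and solves an ordinary differential equation for it. One then has to prove that the resulting curves are characteristics, and to compute $u$ along them. This is the route taken in \cite[Sec.~3]{GH} and by Gao, Liu, and Wong \cite{GLW}, and it is used again for the conservative case in the recent work of Gao and Liu \cite{GL}.

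Here we do not solve for characteristics, since enough of them can be written down. Let $C=\mu_0(\Real)$, and consider the quantiles of the energy,
\begin{equation*}
\chi(t,\eta)=\sup\{x\mid \mu(t,(-\infty,x))<\eta\},\qquad \U(t,\eta)=u(t,\chi(t,\eta)),\qquad 0<\eta<C.
\end{equation*}
In the example these are the curves \eqref{eq:fan}. For each fixed $\eta$ we show that
\begin{equation}\label{eq:intro}
\chi_t=\U,\qquad \U_t=\frac12\Big(\eta-\frac12C\Big).
\end{equation}
The first equation holds because energy can cross a line segment in only one direction if the segment is faster, or slower, than $u$ (Lemma~\ref{lem:chi}). The second holds because the right-hand side of \eqref{eq:HS1} is at most $\frac12(\eta-\frac12C)$ to the left of $\chi$, and at least this number to the right of $\chi$ (Lemma~\ref{lem:U}). Now \eqref{eq:intro} determines $\mu$, and it determines $u$ wherever there is energy. The inequality $u_x^2\,dx\le d\mu$ determines $u$ elsewhere.

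This is the whole uniqueness proof. It contains no Lipschitz estimate, no existence or uniqueness theorem for differential equations, and no relabeling. It also makes no use of two hypotheses imposed in \cite{GH,GLW}, namely that $u$ is H\"older continuous and that $\mu(t)$ is absolutely continuous for almost every $t$. We therefore obtain uniqueness in a class with fewer requirements, see Theorem~\ref{thm:unique}.

The ingredients have precedents. The closest is the work of Bressan, Zhang, and Zheng \cite{BZZ}, who use the variables $(\chi,\U)$ to prove existence and uniqueness on the half-line. Their uniqueness argument differentiates $u$ almost everywhere, at times when $\mu(t)$ is absolutely continuous, and invokes an error estimate for Lipschitz semigroups. On the line, Carrillo, Grunert, and Holden \cite{CGH} use these variables for the particular solutions constructed in \cite{BHR}. In \cite{GH} they are set aside as a tool for uniqueness because $\chi$ may jump as a function of $\eta$. The jumps do not affect us, since we derive \eqref{eq:intro} for one $\eta$ at a time. That quantiles follow the velocity field of a one-dimensional continuity equation is a known principle, see, e.g., \cite{AT}, and our proof of it localizes the comparison with straight lines in \cite[Sec.~3.1]{GH}. The moving mollifier in Lemma~\ref{lem:U} is taken from \cite[Sec.~3.2]{GH}, where the idea is credited to \cite{BCZ}, and averaging separately on the two sides of a characteristic is due to Dafermos \cite{Daf}. Our contribution is to combine these devices so that they apply to every quantile at every time, which removes the remaining steps of the earlier proofs.

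\section{Background}\label{sec:back}

This section recalls the solution concept of \cite{GH} and proves existence. The uniqueness proof in Section~\ref{sec:unique} uses only the definitions.

Fix a smooth function $\psi^+\colon\Real\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and set $\psi^-=1-\psi^+$. Let $E_2^0$ be the space of functions
\begin{equation*}
f=\bar f+a\psi^++b\psi^-,\qquad \bar f\in L^2(\Real),\quad a,b\in\Real,
\end{equation*}
with norm $(\norm{\bar f}_{L^2}^2+a^2+b^2)^{1/2}$. Its subspaces $E_1^0$ and $E_2$ are given by the conditions $b=0$ and $\bar f\in H^1(\Real)$, respectively. Thus $E_2=\{f\in E_2^0\mid f'\in L^2(\Real)\}$. We write $\mathcal{M}^+(\Real)$ for the finite non-negative Radon measures, with weak convergence tested against bounded continuous functions. The push-forward of a measure $\nu$ by a map $y$ is denoted by $y_\#\nu$.

\begin{definition}\label{def:D}
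A pair $(u,\mu)\in E_2\times\mathcal{M}^+(\Real)$ belongs to $\D$ if $\mu((-\infty,\dott))\in E_1^0$ and $d\mu_{\rm ac}=u_x^2\,dx$.
\end{definition}

For a family of measures $\mu(t)\in\mathcal{M}^+(\Real)$ we put
\begin{equation}\label{eq:Fg}
F(t,x)=\mu(t,(-\infty,x)),\qquad g(t,x)=\frac12F(t,x)-\frac14\mu(t,\Real).
\end{equation}
For each $t$, the function $g$ equals the right-hand side of \eqref{eq:HS1} except possibly at the countably many atoms of $\mu(t)$.

\begin{definition}\label{def:sol}
A pair $(u(t,\dott),\mu(t))$, $t\ge0$, is a global weak conservative solution of the HS equation with initial data $(u_0,\mu_0)=(u(0,\dott),\mu(0))\in\D$ if the following holds.
\begin{enumerate}[\upshape(i)]
\item $u(t,\dott)\in E_2$ for every $t$.
\item $F(t,\dott)\in E_1^0$ and $d\mu_{\rm ac}(t)=u_x^2(t,\dott)\,dx$ for every $t$.
\item For all $\phi\in\C_c^\infty([0,\infty)\times\Real)$,
\begin{subequations}\label{eq:weak}
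\begin{align}
\int_0^\infty\!\!\int_\Real\Big(u\phi_t+\frac12u^2\phi_x+g\phi\Big)dx\,dt&=-\int_\Real u_0\,\phi(0,\dott)\,dx,\label{eq:weak1}\\
\int_0^\infty\!\!\int_\Real(\phi_t+u\phi_x)\,d\mu(t)\,dt&=-\int_\Real\phi(0,\dott)\,d\mu_0.\label{eq:weak2}
\end{align}
\end{subequations}
\item For every $T>0$, $u$ is H\"older continuous on $[0,T]\times\Real$, and Lipschitz continuous as a map from $[0,T]$ to $E_2^0$.
\item $d\mu(t)=u_x^2(t,\dott)\,dx$ for almost every $t$.
\item $t\mapsto\mu(t)\in\mathcal{M}^+(\Real)$ is weakly continuous.
\end{enumerate}
\end{definition}

Negative times need no separate treatment, since \eqref{eq:HS} is invariant under $(u,\mu)(t)\mapsto(-u,\mu)(-t)$.

\begin{theorem}\label{thm:exist}
For every $(u_0,\mu_0)\in\D$ there is a solution in the sense of Definition~\ref{def:sol}.
\end{theorem}

The construction is that of \cite{BHR}, see also \cite{GLW,GH}. We verify it in full so that the main theorem does not rest on those papers.

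\subsection{On the energy density in Lagrangian coordinates}
Let $y\colon\Real\to\Real$ be Lipschitz continuous, non-decreasing, and onto. Comparing the two sides on intervals, we have
\begin{equation}\label{eq:subst}
y_\#(y_\xi\,d\xi)=dx.
\end{equation}
Consequently, if $u$ is locally absolutely continuous, then so is $U=u\circ y$, and $U_\xi=u_x(y)y_\xi$ a.e. Here derivatives are represented by finite Borel functions. The next lemma is a variant of \cite[Sec.~3, Lemma~1]{BZZ}.

\begin{lemma}\label{lem:density}
Let $y$, $u$, and $U$ be as above, let $H$ be bounded, Lipschitz continuous, and non-decreasing, and let $\mu=y_\#(H_\xi\,d\xi)$. Then $d\mu_{\rm ac}=u_x^2\,dx$ if and only if $U_\xi^2=y_\xi H_\xi$ a.e. Moreover, $\mu$ is absolutely continuous if $y_\xi>0$ a.e.
\end{lemma}

\begin{proof}
Let $P$ be the Borel set where $y$ has a positive derivative, let $\sigma(x)=\min y^{-1}(\{x\})$, which is increasing, and let $S=\sigma^{-1}(P)$. A value taken by $y$ on $P$ is taken only once. Hence $\sigma(y(\xi))=\xi$ on $P$, and $y^{-1}(S)=P$. By \eqref{eq:subst}, the complement of $S$ is a null set, and on $S$ the measure $\mu$ has the density $f=(H_\xi/y_\xi)\circ\sigma$. Thus $d\mu_{\rm ac}=f\,dx$, and the singular part has mass $\int_{\Real\setminus P}H_\xi\,d\xi$, which proves the last claim. Using \eqref{eq:subst} again, $f=u_x^2$ a.e.\ if and only if $H_\xi/y_\xi=u_x^2(y)$ a.e.\ on $P$, that is, $y_\xi H_\xi=U_\xi^2$ a.e.\ on $P$. Outside $P$ both sides of this identity vanish a.e.
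\end{proof}

\subsection{On the existence of weak conservative solutions}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $C=\mu_0(\Real)$ and $F_0(x)=\mu_0((-\infty,x))$. Define $y_0(\xi)$ as the unique $x$ with
\begin{equation*}
x+F_0(x)\le\xi\le x+F_0(x+),
\end{equation*}
and set $H(\xi)=\xi-y_0(\xi)$ and $U_0=u_0\circ y_0$. Both $y_0$ and $H$ are non-decreasing, hence Lipschitz continuous with constant one. Furthermore, $y_0$ is onto, $H(-\infty)=0$, and $H(\infty)=C$. Since
\begin{equation*}
\int_{\{y_0<x\}}H_\xi\,d\xi=H(x+F_0(x))=F_0(x),
\end{equation*}
we have $\mu_0=(y_0)_\#(H_\xi\,d\xi)$. Lemma~\ref{lem:density} gives $U_{0,\xi}^2=y_{0,\xi}H_\xi$ a.e., so $U_0$ is Lipschitz continuous as well. Put
\begin{equation}\label{eq:lagr}
y=y_0+tU_0+\frac{t^2}4\Big(H-\frac12C\Big),\qquad U=y_t=U_0+\frac t2\Big(H-\frac12C\Big).
\end{equation}
For $t\in[0,T]$ we have $\abs{U}\le N$, where $N=\norm{u_0}_{L^\infty}+\frac14CT$. For a.e.\ $\xi$ and all $t$,
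\begin{equation}\label{eq:square}
y_\xi H_\xi=\Big(U_{0,\xi}+\frac t2H_\xi\Big)^2=U_\xi^2.
\end{equation}
Where $H_\xi=0$ we have $y_\xi=1$ for all $t$. Where $H_\xi>0$ we have $y_\xi\ge0$, with equality for at most one $t$. Hence $y(t,\dott)$ is non-decreasing and, by Fubini's theorem, $y_\xi(t,\dott)>0$ a.e.\ for a.e.\ $t$. Moreover, $y(t,\dott)$ is onto, because $y(t,\xi)-\xi$ is bounded in $\xi$.

By \eqref{eq:square} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\abs{U(t,\xi_2)-U(t,\xi_1)}^2\le\big(y(t,\xi_2)-y(t,\xi_1)\big)\big(H(\xi_2)-H(\xi_1)\big).
\end{equation}
We may therefore define a pair with initial value $(u_0,\mu_0)$ by
\begin{equation*}
u(t,y(t,\xi))=U(t,\xi),\qquad \mu(t)=y(t,\dott)_\#(H_\xi\,d\xi).
\end{equation*}
For disjoint intervals $(a_j,b_j)$, \eqref{eq:CS} yields
\begin{equation*}
\sum_j\abs{u(t,b_j)-u(t,a_j)}\le\Big(C\sum_j(b_j-a_j)\Big)^{1/2},
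\end{equation*}
so $u(t,\dott)$ is absolutely continuous and H\"older continuous. Lemma~\ref{lem:density} now gives $d\mu_{\rm ac}(t)=u_x^2\,dx$ for all $t$, as well as (v). Property (vi) follows by dominated convergence. For $s,t\in[0,T]$ and $x=y(s,\xi)$ we find
\begin{align*}
\abs{u(t,x)-u(s,x)}&\le\abs{u(t,x)-u(t,y(t,\xi))}+\abs{U(t,\xi)-U(s,\xi)}\\
&\le(CN\abs{t-s})^{1/2}+\tfrac14C\abs{t-s}.
\end{align*}
Thus $u$ is H\"older continuous with exponent $\frac12$ on $[0,T]\times\Real$.

Next we check (iii). In integrals over $\xi$, the test function and its derivatives are evaluated at $(t,y(t,\xi))$. The identity
\begin{equation*}
\frac{d}{dt}\int_\Real\phi H_\xi\,d\xi=\int_\Real(\phi_t+U\phi_x)H_\xi\,d\xi
\end{equation*}
gives \eqref{eq:weak2}. Where $y_\xi>0$ we have $F(t,y)=H$, and thus $U_t=g(t,y)$. Using \eqref{eq:subst} and integrating the term $\phi UU_\xi$ by parts, we obtain
\begin{align}
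\frac{d}{dt}\int_\Real u\phi\,dx=\frac{d}{dt}\int_\Real U\phi y_\xi\,d\xi
&=\int_\Real\big((U\phi_t+U^2\phi_x+U_t\phi)y_\xi+\phi UU_\xi\big)d\xi\notag\\
&=\int_\Real\Big(u\phi_t+\frac12u^2\phi_x+g\phi\Big)dx,\label{eq:ddt}
\end{align}
which gives \eqref{eq:weak1}.

It remains to control the behavior at infinity. Let $t\in[0,T]$. From $\abs{y-y_0}\le NT$ we get $\norm{F(t,\dott)-F_0}_{L^1}\le CNT$. Since $\abs{F-F_0}\le C$, the difference $F(t,\dott)-F_0$ is bounded in $L^2$, and in particular $F(t,\dott)\in E_1^0$. As $\norm{uu_x(t,\dott)}_{L^2}\le NC^{1/2}$, it follows that $g-uu_x$ differs from $g_0=g(0,\dott)\in E_2^0$ by a function whose $L^2$ norm is bounded by a constant $K$ on $[0,T]$. Hence \eqref{eq:ddt}, with $\phi$ independent of time, implies
\begin{equation*}
\norm{u(t,\dott)-u(s,\dott)-(t-s)g_0}_{L^2}\le K\abs{t-s},\qquad s,t\in[0,T].
\end{equation*}
So $u$ is a Lipschitz continuous map from $[0,T]$ to $E_2^0$, and $u(t,\dott)\in E_2$ because $u_x(t,\dott)\in L^2(\Real)$. This completes (i), (ii), and (iv).
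\end{proof}

\section{Uniqueness via the quantiles of the energy}\label{sec:unique}

Throughout this section we assume only that $(u,\mu)$ has the following properties, which every weak conservative solution has.
\begin{enumerate}[(a)]
\item $u$ is continuous on $[0,\infty)\times\Real$ and bounded on each strip $[0,T]\times\Real$, and $t\mapsto\mu(t)\in\mathcal{M}^+(\Real)$ is weakly continuous.
\item For every $t$, $u(t,\dott)$ is locally absolutely continuous and $u_x^2(t,\dott)\,dx\le d\mu(t)$.
\item The identities \eqref{eq:weak} hold, with $(u_0,\mu_0)=(u(0,\dott),\mu(0))$.
\end{enumerate}

Let $0\le s<t$ and $\phi\in\C^1_c([s,t]\times\Real)$. We multiply $\phi$ by cut-off functions in time that increase to the indicator function of $(s,t)$, mollify, and insert the result in \eqref{eq:weak}. By the continuity in (a), the limit is
\begin{subequations}
\begin{align}
\int_\Real u\phi\,dx\,\Big|_s^t&=\int_s^t\!\!\int_\Real\Big(u\phi_\tau+\frac12u^2\phi_x+g\phi\Big)dx\,d\tau,\label{eq:u}\\
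\int_\Real\phi\,d\mu\,\Big|_s^t&=\int_s^t\!\!\int_\Real(\phi_\tau+u\phi_x)\,d\mu(\tau)\,d\tau.\label{eq:mu}
\end{align}
\end{subequations}
Both $u$ and $\mu(\tau,\Real)$ are bounded for $\tau\in[s,t]$. A cut-off in $x$ therefore extends \eqref{eq:mu} to all bounded $\phi\in\C^1$ with bounded first derivatives. The choice $\phi=1$ shows that $\mu(t,\Real)=C$ is constant, so that
\begin{equation}\label{eq:g}
g=\frac12\Big(F-\frac12C\Big).
\end{equation}

For $0<\eta<C$ define the real numbers
\begin{equation*}
\chi(t,\eta)=\sup\{x\mid F(t,x)<\eta\},\qquad \U(t,\eta)=u(t,\chi(t,\eta)).
\end{equation*}
Then
\begin{equation}\label{eq:sides}
F(t,x)<\eta\quad\text{for }x<\chi(t,\eta),\qquad F(t,x)\ge\eta\quad\text{for }x>\chi(t,\eta).
\end{equation}
In the next two lemmas $\eta$ is fixed, and we omit it from the notation. We also fix a non-negative $\rho\in\C_c^\infty((-1,0))$ with integral one, and write $\rho_\epsi(x)=\epsi^{-1}\rho(x/\epsi)$.

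\subsection{The differential equation for $\chi(t,\eta)$}

\begin{lemma}\label{lem:chi}
The function $\chi$ belongs to $\C^1([0,\infty))$, and $\dot\chi(t)=u(t,\chi(t))$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Consider a line segment $x=\ell(\tau)$, $\tau\in[t_1,t_2]$, with speed $\dot\ell=b$. The function $\phi(\tau,x)=\int_{x-\ell(\tau)}^\infty\rho_\epsi(z)\,dz$ satisfies
\begin{equation*}
\phi_\tau+u\phi_x=(b-u)\rho_\epsi(x-\ell(\tau)),
\end{equation*}
and as $\epsi\to0$ it converges pointwise and boundedly to the indicator function of $\{x<\ell(\tau)\}$. Hence \eqref{eq:mu} shows that $F(\tau,\ell(\tau))$ is non-decreasing in $\tau$ if $u<b$ near the segment, and non-increasing if $u>b$ near the segment.

Fix $s\ge0$ and $\delta>0$, and let $c=u(s,\chi(s))$. For $t\ge0$ with $t\ne s$, put
\begin{equation*}
d_\pm=c(t-s)\pm\delta\abs{t-s}.
\end{equation*}
If $(t,x)$ is close enough to $(s,\chi(s))$, then the two segments joining $(s,x)$ to $(t,x+d_\pm)$ lie in the relatively open set where $\abs{u-c}<\delta$. Their speeds are $c\pm\delta$ if $t>s$, and $c\mp\delta$ if $t<s$. In both cases the monotonicity just proved gives
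\begin{equation*}
F(t,x+d_-)\le F(s,x)\le F(t,x+d_+).
\end{equation*}
By \eqref{eq:sides}, the first inequality implies $\chi(t)\ge x+d_-$ when $x<\chi(s)$, and the second implies $\chi(t)\le x+d_+$ when $x>\chi(s)$. Letting $x\to\chi(s)$ from each side, we obtain
\begin{equation*}
\abs{\chi(t)-\chi(s)-c(t-s)}\le\delta\abs{t-s}
\end{equation*}
for all $t\ge0$ near $s$. Since $\delta$ was arbitrary, $\dot\chi(s)$ exists and equals $u(s,\chi(s))$. In particular $\chi$ is continuous, and then so is $\dot\chi$.
\end{proof}

\subsection{The differential equation for $\U(t,\eta)$}

\begin{lemma}\label{lem:U}
For all $t\ge0$ we have $\U(t)=\U(0)+\frac t2(\eta-\frac12C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chi} we may use $\phi(\tau,x)=\rho_\epsi(x-\chi(\tau))$ in \eqref{eq:u}, and $\phi_\tau=-\U\phi_x$. Completing the square and using $\int_\Real\phi_x\,dx=0$, we get
\begin{equation}\label{eq:moving}
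\int_\Real u\phi\,dx\,\Big|_0^t=\int_0^t\!\!\int_\Real g\phi\,dx\,d\tau+\frac12\int_0^t\!\!\int_\Real(u-\U)^2\phi_x\,dx\,d\tau.
\end{equation}
As $\epsi\to0$, the left-hand side tends to $\U(t)-\U(0)$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\Big\vert\int_\Real(u-\U)^2\phi_x\,dx\Big\vert\le\norm{\rho'}_{L^1}\int_{\chi(\tau)-\epsi}^{\chi(\tau)+\epsi}u_x^2(\tau,x)\,dx.
\end{equation*}
In view of (b), this is at most $C\norm{\rho'}_{L^1}$ and tends to zero for every $\tau$. So the last term in \eqref{eq:moving} vanishes in the limit.

On the support of $\phi$ we have $x<\chi(\tau)$, and thus $g\le\frac12(\eta-\frac12C)$ by \eqref{eq:g} and \eqref{eq:sides}. It follows that
\begin{equation*}
\U(t)-\U(0)\le\frac t2\Big(\eta-\frac12C\Big).
\end{equation*}
Now repeat the argument with $\rho(-x)$ in place of $\rho(x)$. Then $x>\chi(\tau)$ on the support of $\phi$, so $g\ge\frac12(\eta-\frac12C)$ there, and we obtain the opposite inequality.
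\end{proof}

\subsection{Recovering the solution from its quantiles}

\begin{theorem}\label{thm:unique}
Let $(u,\mu)$ satisfy {\upshape(a)--(c)}. Then for all $t\ge0$ and $0<\eta<C$,
\begin{subequations}\label{eq:formula}
\begin{align}
\chi(t,\eta)&=\chi(0,\eta)+t\,u_0(\chi(0,\eta))+\frac{t^2}4\Big(\eta-\frac12C\Big),\label{eq:formula1}\\
u(t,\chi(t,\eta))&=u_0(\chi(0,\eta))+\frac t2\Big(\eta-\frac12C\Big).\label{eq:formula2}
\end{align}
\end{subequations}
Any two pairs that satisfy {\upshape(a)--(c)} and have the same initial data coincide.
\end{theorem}

\begin{proof}
The formulas follow from Lemmas~\ref{lem:chi} and~\ref{lem:U}. We turn to uniqueness. If $C=0$, then $\mu$, $g$, and $u_x$ vanish, and \eqref{eq:u} gives $u(t,\dott)=u_0$.

Let $C>0$. By \eqref{eq:sides} and the left continuity of $F(t,\dott)$, the set $\{\eta\mid\chi(t,\eta)<x\}$ contains $(0,F(t,x))$ and is contained in $(0,F(t,x)]$. Therefore
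\begin{equation}\label{eq:push}
\mu(t)=\chi(t,\dott)_\#\big(d\eta|_{(0,C)}\big).
\end{equation}
Suppose that $(u_1,\mu_1)$ and $(u_2,\mu_2)$ have the same initial data, and fix $t$. By \eqref{eq:formula1} they have the same quantiles, so $\mu_1(t)=\mu_2(t)$. By \eqref{eq:formula2} the difference $w=u_1(t,\dott)-u_2(t,\dott)$ vanishes at every point $\chi(t,\eta)$. Since (b) gives $w_x^2\,dx\le4\,d\mu_1(t)$, we find
\begin{equation*}
\int_\Real(ww_x)^2\,dx\le4\int_\Real w^2\,d\mu_1(t)=4\int_0^Cw^2(\chi(t,\eta))\,d\eta=0.
\end{equation*}
Thus the locally absolutely continuous function $w^2$ is constant. It has a zero, and hence $w=0$.
\end{proof}

\begin{remark}
For initial data in $\D$, every pair satisfying {\upshape(a)--(c)} coincides with the Lagrangian solution \eqref{eq:lagr}. In particular, conditions {\upshape(iv)} and {\upshape(v)} of Definition~\ref{def:sol} are consequences of {\upshape(a)--(c)}.
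\end{remark}

We arrive at the main result. It includes the statement on moments, which is given in \cite[Sec.~5]{GH} for $\gamma>2$.

\begin{theorem}\label{thm:main}
Let $(u_0,\mu_0)\in\D$. Then there is exactly one global weak conservative solution $(u,\mu)$ of the HS equation with these initial data, in the sense of Definition~\ref{def:sol}, and $(u(t,\dott),\mu(t))\in\D$ for all $t$. If $\int_\Real(1+\abs{x}^\gamma)\,d\mu_0<\infty$ for some $\gamma>0$, then $\int_\Real(1+\abs{x}^\gamma)\,d\mu(t)<\infty$ for all $t$.
\end{theorem}

\begin{proof}
Existence is Theorem~\ref{thm:exist}, and uniqueness follows from Theorem~\ref{thm:unique}. The solution stays in $\D$ by (i) and (ii). Finally, \eqref{eq:push} gives
\begin{equation*}
\int_\Real\abs{x}^\gamma\,d\mu(t)=\int_0^C\abs{\chi(t,\eta)}^\gamma\,d\eta,
\end{equation*}
and $\chi(t,\dott)-\chi(0,\dott)$ is bounded by \eqref{eq:formula1}.
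\end{proof}

\end{document}
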